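\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\K}{\mathsf K}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Unif}{Unif}
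\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}

\title{Exact minimax posterior contraction for shallow ReLU networks under a fixed prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a single prior on shallow ReLU networks, independent of the
sample size and of the smoothness, gives posterior contraction at the exact
minimax rate $n^{-2\beta/(2\beta+d)}$ in Gaussian random-design regression on
$[0,1]^d$, for every H\"older smoothness $0<\beta<2d$. The result holds for the
ordinary posterior and for fractional posteriors, in squared empirical loss,
in R\'enyi divergence and, after clipping, in squared $\Lcal^2(P_X)$ loss.
The earlier theorem of Nguyen, Westerhout and Arbel has a logarithmic loss and
covers fractional posteriors with $\beta\leq1$. Our priors have random width,
conditionally independent and identically distributed units, heavy-tailed
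output coefficients and one random scale. We prove that the threshold $2d$ is
sharp for these priors and that clipping cannot in general be omitted.
\end{abstract}

\section{Introduction}

Can one prior on neural networks, chosen before the amount of data is known,
deliver the optimal frequentist rate at every smoothness that the architecture
can exploit? \citet{nwa2026} took an important step on this question for
one-hidden-layer ReLU networks. They gave conditions on a fixed prior under
which the fractional posterior contracts around a $\beta$-H\"older regression
function at the squared rate $(\log n/n)^{2\beta/(2\beta+d)}$, for
$0<\beta\leq1$. They left open whether the logarithm can be removed, whether
the likelihood needs to be tempered, how far the smoothness can be raised, and
whether posterior draws need to be clipped.

We address all four questions. Consider a network of geometric width whose
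parameters are independent Student $t$ variables, which is one of their
examples, and multiply its output by one independent exponential variable. If
the design density is bounded below, the \emph{ordinary} posterior under this
prior contracts at the squared rate
\[
n^{-2\beta/(2\beta+d)}\qquad\text{for every }0<\beta<2d .
\]
Every fractional posterior has the same rate under an arbitrary design law. A
variant with discrete hidden parameters gives the ordinary-posterior result
under an arbitrary design law too. For the Student prior just described, the
range is determined completely: the rate holds if and only if $\beta<2d$ or
$(d,\beta)=(1,2)$. We also show that unclipped draws can be inconsistent in
$\Lcal^2(P_X)$, both under our conditions and under a Student prior of
\citet{nwa2026}.

Three arguments are involved. First, low frequencies of the target are
represented with few directions and many biases, and the errors in different
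directions are made to cancel. This gives the approximation rate
$k^{-\beta/d}$ at width $k$ for all $\beta<2d$. Second, we collect the prior
probability of a large family of accurate networks, in which the hidden units
are located only coarsely and in any order. The cost is then bounded per unit
on average, whereas a box around one approximator costs a logarithm per unit.
Third, the prior charges scales at which our covering bound has an extra
logarithm. We show that such scales spread the prior so thinly that the
ordinary posterior discards them.

To our knowledge, these are the first logarithm-free adaptive contraction
rates for a ReLU network prior with exchangeable units. They use the random
scale, and we do not claim the exact rate for the unscaled priors of
\citet{nwa2026}.

\subsection{Approximation and frequentist estimation}

The shallow-network rate $k^{-\beta/d}$ is known for smoothness up to
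$(d+3)/2$ \citep{petrushev1998,yangzhou2025,msx2024}. With quasi-uniform
hidden parameters this threshold cannot be passed \citep{lmx2026}. For free
hidden parameters, \citet{msx2024} list higher smoothness as open and expect a
slower rate. Proposition~\ref{prop:approx} shows that in $\Lcal^2$ the rate
persists up to $2d$, which exceeds $(d+3)/2$ for every $d\geq2$. The limiting
order $k^{-2}$ appears in \citet{siegelxu2022} for sufficiently smooth
spectral Barron functions, and \citet{wang2026} allocates directions and biases
separately for critical Besov classes under a coefficient budget. For deep
networks, \citet{nagler2026} obtains the exact minimax rate by empirical risk
minimization over architectures chosen from $n$ and $\beta$.

We borrow several tools. Ridge decompositions by spherical cubature come from
\citet{petrushev1998}. Local interpolation of units, combined with random
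sampling, is used by \citet{siegelxu2024}, and the combinatorics of half-spaces
is applied to shallow networks by \citet{masiegelxu2022}. Unbiased random
truncation is a Monte Carlo device of \citet{mcleish2011} and
\citet{rheeglynn2015}. The Gram eigenvalue decay that we use has the same order
as in \citet{lmx2026}, but we need it for arbitrary designs.

\subsection{Bayesian contraction and heavy tails}

Rates with logarithmic factors and sample-size-dependent priors are proved for
deep networks by \citet{polsonrockova2018}, \citet{kongkim2025} and
\citet{castilloegels2025}. \citet{agapiou2026} treat fractional posteriors for
overparameterized shallow networks with $\beta\leq2$, again up to logarithms.
Outside neural networks, \citet{gaozhou2016} obtain rate-exact adaptation with
block priors.

Our posterior arguments use the prior-mass and testing methods of
\citet{ggv2000} and \citet{bhattacharya2019}. Excluding hyperparameters through
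small-ball probabilities is in the spirit of \citet{rousseauszabo2017}, and our
lower bounds use the prior-mass comparison of \citet{castillo2008}. The
setting, the Gaussian bound on the posterior denominator and the
data-dependent clipping are taken or adapted from \citet{nwa2026}.

\section{Statistical model and posterior}\label{sec:setting}

Let $\Xcal=[0,1]^d$. The data $\Dcal_n=((X_i,Y_i))_{i=1}^n$ satisfy
\[
Y_i=f_0(X_i)+\xi_i,
\]
where the $X_i\sim P_X$ and the standard normal errors $\xi_i$ are all
independent. We write $\mathbf X=(X_1,\dots,X_n)$. For $\beta,M>0$, put
$\underline\beta=\lceil\beta\rceil-1$. The ball $\Hcal_d^\beta(M)$ consists of
the functions on $\Xcal$ whose partial derivatives of order at most
$\underline\beta$ are bounded by $M$, and whose derivatives of order
$\underline\beta$ are $(\beta-\underline\beta)$-H\"older with constant $M$ in
the maximum norm. The smoothness range and the rate are
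\[
\Ical_1=(0,2],\qquad \Ical_d=(0,2d)\quad(d\geq2),\qquad
\varepsilon_n=n^{-\beta/(2\beta+d)}.
\]

Let $\Rcal_n(f)$ be the likelihood ratio of $f$ to $f_0$. For a prior $\Pi$
and $0<\eta\leq1$, set
\[
\Pi_n^\eta(\mathrm df)\propto\Rcal_n(f)^\eta\,\Pi(\mathrm df)
\propto\exp\Bigl\{-\frac\eta2\sum_{i=1}^n(Y_i-f(X_i))^2\Bigr\}\Pi(\mathrm df).
\]
The ordinary posterior is the case $\eta=1$. We also regard $\Pi$ and
$\Pi_n^\eta$ as laws of the network parameters.

Write $\norm\cdot_P$ for the $\Lcal^2(P)$ norm, $\norm\cdot_n$ for its version
under the empirical law of the covariates, and $\norm\cdot_2$ for the Lebesgue
$\Lcal^2$ norm. The Euclidean norm is $|\cdot|$. For a fixed $0<\alpha<1$, the
R\'enyi divergence and the truncated loss are
\[
D_\alpha(f,f_0)=-\frac1{1-\alpha}\log\int e^{-\alpha(1-\alpha)(f-f_0)^2/2}\dd P_X,
\qquad
D_\wedge(f,f_0)=\int1\wedge(f-f_0)^2\dd P_X .
\]
Since $-\log z\geq1-z$ and $1-e^{-az}\geq(1-e^{-a})(1\wedge z)$ for $a,z>0$,
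\begin{equation}\label{eq:truncated}
D_\wedge(f,f_0)\lesssim D_\alpha(f,f_0).
\end{equation}
Constants $c,C>0$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$,
may depend on $d,\beta,M,\eta,\alpha$, the prior, and any assumed bound on the
design density. They do not otherwise depend on $f_0$ or on the design law.

\section{How the prior can collect enough mass}\label{sec:mass}

\paragraph{The mass required.}
We shall bound the prior mass of $\Lcal^2(P)$ balls uniformly in $P$. The
bound can then be applied to the empirical law, and no supremum-norm
neighbourhood is needed.

\begin{lemma}[Consequences of prior mass]\label{lem:basic}
Let $\tau>0$, and suppose that
$\Pi\{\norm{f-f_0}_P^2\leq\tau/n\}\geq e^{-c_0\tau}$ for every probability
measure $P$ on $\Xcal$. Let $0<\eta\leq1$.

\textup{(i)} For every data event $E$ and every set $\mathcal A$, possibly
depending on $\mathbf X$,
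\[
\E_{f_0}[\mathbf1_E\Pi_n^\eta(\mathcal A)\mid\mathbf X]
\leq e^{-\tau/8}+e^{(c_0+1)\tau}\int_{\mathcal A}
\E_{f_0}[\mathbf1_E\Rcal_n(f)^\eta\mid\mathbf X]\,\Pi(\mathrm df),
\]
and the last integral is at most $\Pi(\mathcal A)$.

\textup{(ii)} If $\eta<1$, there is $C=C(c_0,\eta)$ with
$\E_{f_0}\Pi_n^\eta(n\norm{f-f_0}_n^2>C\tau)\leq2e^{-\tau/8}$.

\textup{(iii)} For every $C$ there is $C'=C'(C,c_0,\alpha)$ with
\[
\E_{f_0}\Pi_n^\eta\bigl(n\norm{f-f_0}_n^2\leq C\tau,\
nD_\alpha(f,f_0)>C'\tau\bigr)\leq2e^{-\tau/8}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:posterior}. Since
$n\varepsilon_n^2=\varepsilon_n^{-d/\beta}$, the aim is to give balls of
radius $\varepsilon$ a mass of at least $\exp(-C\varepsilon^{-d/\beta})$.

\paragraph{The networks that supply it.}
Let $\rho(t)=t\vee0$, $R=\sqrt d+1$ and
$\Wcal=\mathbb S^{d-1}\times[-R-1,R+1]$. A normalized unit is
\[
\phi_w(x)=\rho(w^\top\tilde x),\qquad
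w=(\vartheta,b)\in\mathbb S^{d-1}\times\R,\qquad \tilde x=(x,1).
\]
We first split the target into ridge functions. Frequencies near $2^j$ need
only about $2^{j(d-1)}$ directions.

\begin{proposition}[Ridge decomposition]\label{prop:ridge}
Let $f_0\in\Hcal_d^\beta(M)$ and let $J\geq1$ be an integer. For
$0\leq j\leq J$ there are $c2^{-J}$-separated sets
$\Theta_j\subset\mathbb S^{d-1}$ and functions $G_{j,\vartheta}\in H^2(\R)$,
$\vartheta\in\Theta_j$, vanishing outside $[-R,R]$, such that
\begin{gather}
\sup_{x\in\Xcal}\Bigl|f_0(x)-\sum_{j=0}^J\sum_{\vartheta\in\Theta_j}
G_{j,\vartheta}(\vartheta^\top x)\Bigr|\lesssim2^{-J\beta},\label{eq:ridge1}\\
|\Theta_j|\lesssim\{2^j(1+J-j)\}^{d-1},\qquad
\sum_{\vartheta\in\Theta_j}\norm{G_{j,\vartheta}''}_2^2\lesssim2^{j(4-2\beta)}.
\label{eq:ridge2}
\end{gather}
If $(d,\beta)=(1,2)$, one can take $\Theta_j$ empty for $j<J$.
\end{proposition}

Each ridge function can be replaced by a linear spline. Adding the spline
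errors by the triangle inequality would lose the square root of the number of
directions. The following form of random truncation
\citep{mcleish2011,rheeglynn2015} avoids this loss.

\begin{lemma}[Random truncation]\label{lem:truncation}
For $i$ in a finite set and $r\geq0$, let $v_i$ and $v_{i,r}$ be elements of a
Hilbert space with $\norm{v_i-v_{i,r}}\leq e_i2^{-r}$. Let $T_i$ be independent
nonnegative integers with $\PP(T_i\geq r)=2^{-r}$, and put
\[
\widehat v_i=2^{T_i}v_{i,T_i}-\sum_{r<T_i}2^rv_{i,r}.
\]
Then $\E\norm{\sum_i(\widehat v_i-v_i)}^2\leq34\sum_ie_i^2$.
\end{lemma}

With $2^{j+\gamma(J-j)}$ knots per direction at level $j$, the total width is
of order $2^{Jd}$ if $\gamma<d$. The total error is of order $2^{-J\beta}$ if
$\gamma>\beta/2$. These requirements are compatible when $\beta<2d$.

\begin{proposition}[Approximation up to smoothness $2d$]\label{prop:approx}
Let $\beta\in\Ical_d$. For every $f_0\in\Hcal_d^\beta(M)$, every probability
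measure $P$ on $\Xcal$ and every $k\geq1$, there are $w_i\in\Wcal$ and
$c_i\in\R$ with
\[
\Bigl\lVert f_0-\sum_{i=1}^kc_i\phi_{w_i}\Bigr\rVert_P\lesssim k^{-\beta/d}.
\]
\end{proposition}

Appendix~\ref{app:approx} proves these three results. It also shows that a
typical $w_i$ needs to be located only to a precision of order $k^{-1/d}$,
which is the spacing of $k$ independent uniform points in $\Wcal$.

\section{Conditions on the prior}\label{sec:prior}

Draw a width $\K\geq1$ and a scale $S>0$ from a fixed joint law. Given
$\K=k$ and $S$, draw variables $Z_1,\dots,Z_k$ with density $q$ and hidden
parameters $(U_m,B_m)$, $m\leq k$, with law $\mu_k$ on
$(\R^d\setminus\{0\})\times\R$, all independently. The prior $\Pi$ is the law of
\begin{equation}\label{eq:network}
F(x)=S\sum_{m=1}^{\K}Z_m\,\rho(U_m^\top x+B_m)
=\sum_{m=1}^{\K}SZ_m|U_m|\,\phi_{W_m}(x),\qquad
W_m=\frac{(U_m,B_m)}{|U_m|}.
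\end{equation}
We call $SZ_m|U_m|$ the normalized coefficient of unit $m$. No ingredient
depends on $n$, $\beta$, $M$ or $P_X$.

\subsection{General conditions}

\paragraph{Lower bounds.}
For fixed constants $C_\pi,c_\pi,\kappa>0$ and all $k\geq1$, we require
\begin{align}
\PP(\K=k,\ s\leq S\leq2s)&\geq e^{-C_\pi k},&&k^{-3}\leq s\leq k,\label{eq:L1}\\
q(z)&\geq c_\pi(1+|z|)^{-\kappa},&&z\in\R,\label{eq:L2}\\
\mu_k\{c_\pi\leq|U|\leq1,\ W\in\Bcal(w,\delta)\}
&\geq c_\pi k^{-1}(1\wedge k\delta^d)^\kappa,&&w\in\Wcal,\ \delta>0.\label{eq:L3}
\end{align}
Here $\Bcal(w,\delta)=\{w'\in\Wcal:|w'-w|\leq\delta\}$ is a ball of $\Wcal$.

\begin{proposition}[Prior mass without a logarithm]\label{prop:smallball}
Let $\Pi$ satisfy \eqref{eq:L1}--\eqref{eq:L3} and let $\beta\in\Ical_d$. For
every $f_0\in\Hcal_d^\beta(M)$, every probability measure $P$ on $\Xcal$ and
every $0<\varepsilon\leq1$,
\[
\Pi\{f:\norm{f-f_0}_P\leq\varepsilon\}\geq\exp(-C\varepsilon^{-d/\beta}).
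\]
\end{proposition}

The proof is in Appendix~\ref{app:mass}.

\paragraph{Upper bounds.}
For the ordinary posterior we also need an exponential width tail,
\begin{equation}\label{eq:U}
\PP(\K>k)\leq Ce^{-ck},\qquad k\geq1.
\end{equation}
We consider two types of prior satisfying \eqref{eq:L1}--\eqref{eq:U}.
\begin{itemize}
\item \emph{Continuous type.} The density $q$ is bounded, $\mu_k=\mu$ does not
depend on $k$ and has a bounded density, and $\E|Z|^p+\E|U|^p<\infty$ for some
$p>0$.
\item \emph{Discrete type.} Under $\mu_k$, a level $s\in\{0,1,\dots\}$ is drawn
with probability $2^{-s-1}$. Then $(U,B)$ is drawn uniformly from a fixed
maximal $2^{-s}k^{-1/d}$-separated set $\mathcal G_{k,s}\subset\Wcal$.
\end{itemize}

\subsection{Examples}

Conditions \eqref{eq:L1} and \eqref{eq:U} hold if $\K$ is geometric and $S$ is
an independent exponential, half-Cauchy or log-normal variable. They also hold
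if $\K$ is geometric and $S\mid\K\sim\Unif[\K^{-3},2\K]$. Every Student $t$
density, including the Cauchy density, satisfies \eqref{eq:L2}, is bounded, and
has a moment of some positive order.

Condition \eqref{eq:L3} holds for any fixed law with a density bounded below
near the origin. Indeed, the coordinates $(u,b)=sw$ have Jacobian $s^d$, so
the left side of \eqref{eq:L3} is at least a multiple of $1\wedge\delta^d$.
Centred Gaussian, uniform and Student hidden parameters therefore all give
priors of continuous type.

The discrete laws satisfy \eqref{eq:L3} as well. We have
$|\mathcal G_{k,s}|\lesssim k2^{sd}$. If $s\geq0$ is the least level with
$2^{-s}k^{-1/d}\leq\delta$, then $\Bcal(w,\delta)$ contains a point of
$\mathcal G_{k,s}$. Its probability is at least a multiple of
$2^{-s(d+1)}/k\gtrsim k^{-1}(1\wedge k\delta^d)^2$.

\section{Contraction and prediction risk}\label{sec:results}

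Both theorems of this section hold in each of the following cases:
\begin{enumerate}
\item[(a)] $0<\eta<1$, the prior satisfies \eqref{eq:L1}--\eqref{eq:L3}, and
$P_X$ is arbitrary;
\item[(b)] $\eta=1$, the prior is of continuous type, and $P_X$ has a density
$p_X\geq c_X>0$;
\item[(c)] $\eta=1$, the prior is of discrete type, and $P_X$ is arbitrary.
\end{enumerate}

We use a variant of the cutoffs of \citet{nwa2026}. Divide $\Xcal$ into
$\lceil\log n\rceil^d$ equal cubes, and call a cube eligible if it contains at
least $n^{1/6}$ covariates. With $\overline Y_Q$ the mean response in the cube
$Q$, and an empty maximum read as zero, put
\[
\widetilde B_n=3+\max_{Q\text{ eligible}}|\overline Y_Q|,\qquad
\clip_nf=(-\widetilde B_n)\vee(f\wedge\widetilde B_n).
\]

\begin{theorem}[Minimax posterior-mean risk]\label{thm:risk}
In each of the cases \textup{(a)--(c)}, the estimator
$\widetilde f_n=\int\clip_nf\;\Pi_n^\eta(\mathrm df)$ satisfies, for every
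$\beta\in\Ical_d$, every $M>0$ and all sufficiently large $n$,
\[
\sup_{f_0\in\Hcal_d^\beta(M)}\E_{f_0}\norm{\widetilde f_n-f_0}_{P_X}^2
\lesssim n^{-2\beta/(2\beta+d)}.
\]
\end{theorem}

When the design density is bounded above and below, this is the minimax rate
\citep{stone1982}. The risk bound is a consequence of the next theorem.

\begin{theorem}[Posterior contraction at the exact rate]\label{thm:main}
In each of the cases \textup{(a)--(c)}, for every $\beta\in\Ical_d$ and $M>0$
there are $C,c>0$ such that the following hold for all sufficiently large $n$
and all $f_0\in\Hcal_d^\beta(M)$.

\textup{(i)} \emph{Empirical and R\'enyi contraction.}
\[
\E_{f_0}\Pi_n^\eta\bigl(\norm{f-f_0}_n^2\vee D_\alpha(f,f_0)>C\varepsilon_n^2\bigr)
\leq Ce^{-n^c}.
\]
In cases \textup{(a)} and \textup{(c)} the right side can be replaced by
$Ce^{-cn\varepsilon_n^2}$.

\textup{(ii)} \emph{Prediction loss after clipping.}
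\[
\E_{f_0}\Pi_n^\eta\bigl(\norm{\clip_nf-f_0}_{P_X}^2>C\varepsilon_n^2\bigr)
\leq Ce^{-n^c}.
\]
\end{theorem}

\begin{remark}[Why tempering can be dropped]
Let $t\asymp n\varepsilon_n^2$. Suppose that $k\leq t$ units have a kink in
$\Xcal$, and that $S$ exceeds the scale suited to accuracy $\varepsilon_n$ by
a factor $L\in[1,n]$. Such networks can be covered at a logarithmic cost of
order $t+k\log L$, which may be as large as $t\log n$. In case (b), however,
the prior probability of coming close to any given function is then at most
$e^{Ct}L^{-ck}$. The posterior is thus confined to $k\log L\lesssim t$.
\end{remark}

The two estimates in the remark are proved in Appendix~\ref{app:complexity},
and the theorems in Appendix~\ref{app:posterior}.

\section{Sharpness}\label{sec:sharp}

One target accounts for all the negative results. Fix $a_0>0$ and let
$f_*(x)=a_0x_1^2$. It belongs to $\Hcal_d^\beta(2a_0)$ for every $\beta>0$.

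\begin{theorem}[The smoothness range is sharp]\label{thm:sharp}
Let $\Pi$ satisfy \eqref{eq:L1}--\eqref{eq:L3}, let $p_X\geq c_X>0$, and let
$0<\eta\leq1$.

\textup{(i)} If $q$ is symmetric or \eqref{eq:U} holds, there is $c>0$ with
\[
\E_{f_*}\Pi_n^\eta\bigl(D_\wedge(f,f_*)\leq cn^{-4/5}(\log n)^{-16/5}\bigr)\to0.
\]

\textup{(ii)} If $d\geq2$ and $\Pi$ is of continuous type, there is $c>0$ with
\[
\E_{f_*}\Pi_n^\eta\bigl(D_\wedge(f,f_*)\leq c(\log n/n)^{4/5}\bigr)\to0.
\]
\end{theorem}

The exponent $2\beta/(2\beta+d)$ equals $4/5$ at $\beta=2d$. By
\eqref{eq:truncated}, part (i) shows that Theorem~\ref{thm:main}(i) fails for
every $\beta>2d$. When $q$ is symmetric, no heavier width tail can repair this.
Part (ii) excludes the endpoint when $d\geq2$. For priors of continuous type
and design densities bounded below, Theorem~\ref{thm:main} therefore holds
exactly for $\beta\in\Ical_d$.

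\begin{proposition}[Clipping cannot be omitted in general]\label{prop:unclipped}
Let $d\geq6$, let $P_X$ be uniform, and let $0<\eta<1$. Let $\PP(\K=k)=2^{-k}$,
let $q$ be the Student $t_\nu$ density with $0<\nu<1/150$, and let $\mu_k=\mu$
have a density bounded below near the origin. If $S=1$, or if
$S\mid\K\sim\Unif[\K^{-3},2\K]$, then
\[
\E_{f_*}\Pi_n^\eta\bigl(\norm{f-f_*}_{P_X}\leq1\bigr)\to0 .
\]
\end{proposition}

The second scale law gives a prior covered by Theorem~\ref{thm:main}. The
first, with $t_\nu$ hidden parameters, gives a Student prior of
\citet{nwa2026}. Their question about unclipped contraction thus has a
negative answer in the generality of their theorem. We have not optimized the
restrictions on $d$ and $\nu$. Both results are proved in
Appendix~\ref{app:lower}.

\section{Discussion}

The logarithm in the fixed-prior rate is not intrinsic to shallow networks.
Exchangeability pays for locating the hidden units. A random scale matches the
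volume of accurate output coefficients to the volume over which the prior is
spread. Heavy tails allow a small fraction of the units to carry the low
frequencies with much larger coefficients, and this is how our construction
passes smoothness $(d+3)/2$.

Several questions remain. We do not know whether the lower density bound in
case (b) is needed; it enters only through Lemma~\ref{lem:thin}.
Proposition~\ref{prop:unclipped} uses very heavy tails, and does not decide
whether unclipped draws contract in $\Lcal^2(P_X)$ under lighter ones. See
\citet{rosa2025} for results on this loss under Gaussian process and series
priors. Our lower bounds concern posterior draws and not the posterior mean.
Finally, we have not studied posterior computation.

\appendix

\section{Approximation theory}\label{app:approx}

\begin{proof}[Proof of Proposition~\ref{prop:ridge}]
By Whitney extension and a smooth cutoff, $f_0$ extends to a function $f$ on
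$\R^d$ that is supported in $[-1,2]^d$ and has $\beta$-H\"older norm $O(M)$. If
$(d,\beta)=(1,2)$, take $\Theta_J=\{1\}$, $G_{J,1}=f$, and no other terms.

In general, let $\chi$ be smooth and even, equal to one on $[-1,1]$ and to zero
outside $[-2,2]$. Put $\chi_0=\chi$ and
$\chi_j(s)=\chi(2^{-j}s)-\chi(2^{1-j}s)$ for $j\geq1$. Define $f_j$ by
$\widehat f_j(\omega)=\chi_j(|\omega|)\widehat f(\omega)$. The
Littlewood--Paley estimates for a compactly supported H\"older function are
\begin{equation}\label{eq:LP}
\Bigl\lVert f-\sum_{j\leq J}f_j\Bigr\rVert_\infty\lesssim2^{-J\beta},\qquad
\norm{f_j}_2\lesssim2^{-j\beta}.
\end{equation}
Let $\mathrm d\vartheta$ be the uniform probability measure on
$\mathbb S^{d-1}$. Fourier inversion in polar coordinates gives
\[
f_j(x)=\int g_{j,\vartheta}(\vartheta^\top x)\dd\vartheta,\qquad
g_{j,\vartheta}(t)=c_d\operatorname{Re}\int_0^\infty
\chi_j(s)\widehat f(s\vartheta)e^{ist}s^{d-1}\dd s .
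\]

Put $m_j=\lceil C_0(2^j+J)\rceil$ with $C_0=6e^2\sqrt d+2\beta$. There is a
$c/m_j$-separated set $\Theta_j\subset\mathbb S^{d-1}$ with
$|\Theta_j|\asymp m_j^{d-1}$, on which every polynomial of degree at most $m_j$
has the same average as on the sphere. For $d\geq3$ this is the theorem of
\citet{brv2015}. For $d=2$ take a regular polygon, and for $d=1$ take
$\{-1,1\}$. Since $m_j\lesssim2^j(1+J-j)\leq2^J$, the stated separation and
cardinality follow.

If $0\leq s\leq2^{j+1}$ and $|y|\leq3\sqrt d$, then $s|y|\leq m_j/e^2$. The
Taylor polynomial of degree $m_j$ therefore approximates
$e^{is\vartheta^\top y}$ within $e^{-m_j}$, uniformly in $\vartheta$. So the
averages of this function over $\Theta_j$ and over the sphere differ by at
most $2e^{-m_j}$. Now
\[
\widehat f(s\vartheta)e^{is\vartheta^\top x}=\int f(y)e^{is\vartheta^\top(x-y)}\dd y,
\qquad
|\widehat f(s\vartheta)|^2=\iint f(y)f(y')e^{is\vartheta^\top(y'-y)}\dd y\dd y'.
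\]
For $x\in\Xcal$, both functions of $\vartheta$ thus have cubature error
$O(e^{-m_j})$. Hence $f_j(x)$ differs from
$|\Theta_j|^{-1}\sum_{\vartheta\in\Theta_j}g_{j,\vartheta}(\vartheta^\top x)$ by
$O(2^{jd}e^{-m_j})=O(2^{-j}2^{-2J\beta})$. By Plancherel's identity and
\eqref{eq:LP},
\[
\frac1{|\Theta_j|}\sum_{\vartheta\in\Theta_j}\norm{g_{j,\vartheta}}_{H^2(\R)}^2
\lesssim2^{j(d+3)}\bigl(\norm{f_j}_2^2+2^{jd}e^{-m_j}\bigr)
\lesssim2^{j(d+3-2\beta)}.
\]
Let $G_{j,\vartheta}$ be $g_{j,\vartheta}/|\Theta_j|$ times a fixed smooth
function that equals one on $[-\sqrt d,\sqrt d]$ and vanishes outside $[-R,R]$.
Then \eqref{eq:ridge1} holds, and \eqref{eq:ridge2} follows from
$|\Theta_j|\gtrsim2^{j(d-1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:truncation}]
We have
$\widehat v_i=v_{i,0}+\sum_{r\geq1}\mathbf1\{T_i\geq r\}2^r(v_{i,r}-v_{i,r-1})$.
Hence $\norm{\widehat v_i-v_i}\leq e_i(1+3T_i)$ and $\E\widehat v_i=v_i$. The
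errors are independent and centred, and $\E(1+3T_i)^2=34$.
\end{proof}

The next lemma constructs a spline whose units may be moved independently of
one another, in direction as well as in bias.

\begin{lemma}[Splines with movable units]\label{lem:spline}
Let $G\in H^2(\R)$ vanish outside $[-R,R]$ and put $\Gamma=\norm{G''}_2$. Let
$\vartheta\in\mathbb S^{d-1}$, $N\geq1$ and $0<h\leq1$. There are $(d+1)(N+1)$
disjoint balls $\Bcal_i\subset\Wcal$, all of whose points have direction within
$h$ of $\vartheta$, with the following properties. Their radii $\delta_i$ satisfy
\[
\sum_i\log_+(h/\delta_i)\lesssim N\log(e+Nh).
\]
For every choice of $w_i\in\Bcal_i$ there are coefficients $c_i$, continuous in
that choice, with
\[
|c_i|\lesssim\Gamma/N,\qquad
\sup_{x\in\Xcal}\Bigl|G(\vartheta^\top x)-\sum_ic_i\phi_{w_i}(x)\Bigr|
\lesssim\Gamma/N^2 .
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $\Gamma=1$; if $\Gamma=0$, the construction below
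gives zero coefficients. Let $g=1+|G''|$ on $[-R,R]$, so that $\int g\asymp1$
and $\int g^2\lesssim1$. Choose knots $-R=t_0<\dots<t_N=R$ such that the
intervals $I$ between them have equal $g$-mass. Then
$|I|+\int_I|G''|\lesssim1/N$. Cauchy--Schwarz gives
$N^{-2}\lesssim|I|\int_Ig^2$. Consequently, if $h_l$ is the distance from $t_l$
to the nearest other knot,
\begin{equation}\label{eq:gaps}
h_l\lesssim1/N,\qquad\sum_lh_l^{-1}\lesssim N^2 .
\end{equation}
The linear interpolant of $G$, extended by zero, is $\sum_la_l\rho(t-t_l)$. Its
error on $I$ is at most $|I|\int_I|G''|\lesssim N^{-2}$. Each slope jump
$|a_l|$ is at most the integral of $|G''|$ over the adjacent intervals, so
$|a_l|\lesssim1/N$.

Fix $l$, and put $w=(\vartheta,-t_l)$ and $\varrho=(h\wedge h_l)/(4R)$. The map
\[
w'=(\vartheta',b')\longmapsto y(w')=\frac{w'}{\vartheta^\top\vartheta'}-w
\]
is a bi-Lipschitz chart from $\Bcal(w,1/4)$ onto a neighbourhood of zero in
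the $d$-dimensional space $\vartheta^\perp\times\R$, with constants depending
only on $d$. Take a regular simplex in that space, centred at zero, with
diameter a small multiple of $\varrho$. Around the preimages of its vertices
place balls of radius $c\varrho$. If $c$ is small enough, these $d+1$ balls
are disjoint and lie in $\Bcal(w,\varrho)$, and any selection
$w_0,\dots,w_d$ from them has zero in the interior of the convex hull of the
$y(w_i)$. If $p_i$ are the barycentric coordinates of zero, then
\[
w=\sum_{i=0}^d\lambda_iw_i,\qquad
\lambda_i=\frac{p_i}{\vartheta^\top\vartheta_i}\in[0,2].
\]

Since $|\tilde x|\leq R$ on $\Xcal$, all the $w_i^\top\tilde x$ have the sign of
$w^\top\tilde x$ when $|\vartheta^\top x-t_l|>R\varrho$. Thus
$\phi_w-\sum_i\lambda_i\phi_{w_i}$ vanishes outside the slab
$|\vartheta^\top x-t_l|\leq R\varrho\leq h_l/4$, and it is $O(\varrho)$ on that
slab. The slabs of different knots are disjoint, and so are their balls.
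Replacing each $a_l\phi_w$ by $\sum_ia_l\lambda_i\phi_{w_i}$ therefore adds a
uniform error of order $N^{-2}$. Finally,
$\log_+\{h/(c\varrho)\}\leq C+\log_+(Nh)+(Nh_l)^{-1}$, and \eqref{eq:gaps}
bounds the sum of these terms.
\end{proof}

\begin{lemma}[A family of accurate networks]\label{lem:family}
Let $\beta\in\Ical_d$. There is $C_*\geq1$, depending only on $d,\beta,M$, with
the following property. Let $f_0\in\Hcal_d^\beta(M)$, let $P$ be a probability
measure on $\Xcal$, let $J\geq1$, and put
\[
\sigma=2^{J\{(3-d)/2-\beta\}}.
\]
Suppose that every ball $\Bcal\subset\Wcal$ carries a probability measure
$\nu_\Bcal$. Then there is a finite list of balls $\Bcal_i$, with radii
$\delta_i$, labels $(\ell_i,r_i)\in\{0,1,\dots\}^2$ and bounds $\bar c_i\geq0$,
such that:

\textup{(i)} balls with the same label are disjoint;

\textup{(ii)} $\sum_i\bigl\{1+\ell_i+r_i+\log_+(2^{-J}/\delta_i)
+\log(1+\bar c_i/\sigma)\bigr\}\leq C_*2^{Jd}$;

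\textup{(iii)} if $w_i\sim\nu_{\Bcal_i}$ are independent, then with probability
at least $1/2$ there are $|c_i|\leq\bar c_i$ with
$\norm{f_0-\sum_ic_i\phi_{w_i}}_P\leq C_*2^{-J\beta}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:ridge}, and write $\ell=J-j$ and
$\Gamma_{j,\vartheta}=\norm{G_{j,\vartheta}''}_2$. Fix
$\gamma\in(\beta/2,d)$. If $(d,\beta)=(1,2)$, only $\ell=0$ occurs in the sums
below, and we take $\gamma=0$.

For each $j$, each $\vartheta\in\Theta_j$ and each $r\geq0$, apply
Lemma~\ref{lem:spline} to $G_{j,\vartheta}$ with
\[
N=N_{j,r}=\lceil2^{j+\gamma\ell+r/2}\rceil,\qquad h=c2^{-J},
\]
where $h$ is less than half the separation of $\Theta_j$. Give the resulting
balls the label $(\ell,r)$. Then (i) holds. Draw independent points from the
measures $\nu_\Bcal$ of all these balls, and let $v_{j,\vartheta,r}$ be the
network supplied by Lemma~\ref{lem:spline}. It approximates
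$v_{j,\vartheta}=G_{j,\vartheta}(\vartheta^\top\cdot)$ uniformly within
$e_{j,\vartheta}2^{-r}$, where
$e_{j,\vartheta}=C\Gamma_{j,\vartheta}2^{-2j-2\gamma\ell}$. By \eqref{eq:ridge2},
\[
\sum_{j,\vartheta}e_{j,\vartheta}^2\lesssim
2^{-2J\beta}\sum_\ell2^{-(4\gamma-2\beta)\ell}\lesssim2^{-2J\beta}.
\]
Draw the depths $T_{j,\vartheta}$ of Lemma~\ref{lem:truncation} independently
of the points. That lemma, applied in $\Lcal^2(P)$ conditionally on the
points, and \eqref{eq:ridge1} give
\begin{equation}\label{eq:mse}
\E\Bigl\lVert f_0-\sum_{j,\vartheta}\widehat v_{j,\vartheta}\Bigr\rVert_P^2
\lesssim2^{-2J\beta}.
\end{equation}

The network in \eqref{eq:mse} uses only the balls with $r\leq T_{j,\vartheta}$,
and we retain those. The coefficients belonging to $(j,\vartheta,r)$ are at
most $\bar c=C2^{r-j}\Gamma_{j,\vartheta}$ in absolute value. Put
$y_{j,\vartheta}=\Gamma_{j,\vartheta}2^{-j\{(5-d)/2-\beta\}}$. Then
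\[
\bar c/\sigma=C2^ry_{j,\vartheta}2^{\ell\{\beta+(d-3)/2\}},\qquad
\sum_{\vartheta\in\Theta_j}(1+y_{j,\vartheta})
\leq2\sum_{\vartheta\in\Theta_j}(1+y_{j,\vartheta}^2)
\lesssim\{2^j(1+\ell)\}^{d-1}.
\]
Also $\log(e+N_{j,r}h)\lesssim1+\ell+r$. The balls belonging to
$(j,\vartheta,r)$ therefore contribute at most
$CN_{j,r}(1+\ell+r)(1+y_{j,\vartheta})$ to the sum in (ii). They are retained
with probability $2^{-r}$, so the expectation of that sum is at most a
multiple of
\[
\sum_{\ell,r}2^{-r}N_{j,r}(1+\ell+r)\{2^j(1+\ell)\}^{d-1}
\lesssim2^{Jd}\sum_\ell(1+\ell)^d2^{-(d-\gamma)\ell}\lesssim2^{Jd}.
\]

By Markov's inequality we can fix depths for which both the sum in (ii) and
the conditional mean squared error in \eqref{eq:mse} are at most three times
their expectations. A second application of Markov's inequality, over the
points, gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
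Apply Lemma~\ref{lem:family} with any measures $\nu_\Bcal$ and the largest
$J\geq1$ such that $C_*2^{Jd}\leq k$, and add units with zero coefficients. If
there is no such $J$, use the zero network.
\end{proof}

\section{Prior probability of accurate networks}\label{app:mass}

Let $H_w=\{x\in\R^d:w^\top\tilde x>0\}$. Let $E_w$ be the space of affine
functions multiplied by $\mathbf1_{H_w}$, which has dimension at most $d+1$.

\begin{lemma}[Nets for an arbitrary design]\label{lem:net}
For every probability measure $P$ on $\Xcal$ and every $0<\delta\leq1$ there is
$\Ncal\subset\Wcal$ with $|\Ncal|\lesssim\delta^{-d}$ such that
\[
\min_{w'\in\Ncal}\dist_P(\phi_w,E_{w'})\lesssim\delta^{3/2},\qquad w\in\Wcal .
\]
If $P$ is the empirical law of $n$ points and $\delta<1/n$, the minimum is zero.
\end{lemma}

\begin{proof}
We use the packing lemma of \citet{haussler1995} in its shatter-function form
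\citep[Lemma~5.14]{matousek1999}. If a family of sets cuts $O(m^d)$ subsets
from any $m$ points, then every subfamily that is $\delta$-separated in the
metric $Q(A\triangle A')$ has $O(\delta^{-d})$ members. The lemma is stated for
uniform measures $Q$ on finite sets, and extends to all probability measures
by applying the law of large numbers to a finite subfamily. Half-spaces in
$\R^d$ satisfy its hypothesis.

Let $\upsilon$ be uniform on the centred ball of radius $R+2$ in $\R^d$. Take
a maximal $\delta/2$-separated family of the $H_w$, $w\in\Wcal$, for
$Q=(P+\upsilon)/2$. For each $w$ it contains some $H_{w'}$ such that
$H_w\triangle H_{w'}$ has measure at most $\delta$ under both $P$ and $\upsilon$.

For $w=(\vartheta,b)$ we have $\upsilon(H_w)=a_1(b)$ and
$\int_{H_w}x\dd\upsilon=a_2(b)\vartheta$. On $|b|\leq R+1$, the functions
$a_1'$ and $a_2$ are bounded away from zero, and $a_2$ is Lipschitz. It follows
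that $|b-b'|\lesssim\delta$, and then that $|w-w'|\lesssim\delta$. The
function $\phi_w(x)-(w^\top\tilde x)\mathbf1_{H_{w'}}(x)$ vanishes off
$H_w\triangle H_{w'}$. On that set it is bounded by
$|(w-w')^\top\tilde x|\lesssim\delta$ for $x\in\Xcal$. Both assertions follow.
\end{proof}

\begin{lemma}[Volume of accurate coefficients]\label{lem:volume}
Let $w_1,\dots,w_k\in\Wcal$, let $\sigma>0$, and let $P$ be a probability
measure on $\Xcal$. The set of $\zeta\in\R^k$ such that
\[
\sum_i|\zeta_i|\leq k\sigma,\qquad
\Bigl\lVert\sum_i\zeta_i\phi_{w_i}\Bigr\rVert_P^2\leq\sigma^2k^{1-3/d}
\]
has volume at least $(c\sigma)^k$.
\end{lemma}

\begin{proof}
Let $\mathsf G$ be the Gram matrix of the $\phi_{w_i}$ in $\Lcal^2(P)$, with
eigenvalues $\lambda_1\geq\dots\geq\lambda_k$. Its trace is $O(k)$. For any
space $V$ of dimension at most $p$, we have
$\sum_{i>p}\lambda_i\leq\sum_i\dist_P(\phi_{w_i},V)^2$. Taking
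$V=\sum_{w'\in\Ncal}E_{w'}$ from Lemma~\ref{lem:net} gives
$\sum_{i>p}\lambda_i\lesssim kp^{-3/d}$. Hence $\lambda_i\lesssim ki^{-1-3/d}$, and
\[
\log\det(I+k^{3/d}\mathsf G)\leq\sum_{i=1}^k\log\{1+C(k/i)^{1+3/d}\}\lesssim k .
\]
The set in the lemma contains the ellipsoid
$\zeta^\top(I+k^{3/d}\mathsf G)\zeta\leq k\sigma^2$. The ball of radius
$\sigma\sqrt k$ contains $[-\sigma,\sigma]^k$, so this ellipsoid has volume at
least $(2\sigma)^k\det(I+k^{3/d}\mathsf G)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smallball}]
Fix $J\geq1$, let $C_*$ and $\sigma$ be as in Lemma~\ref{lem:family}, and put
$k=\lceil C_*2^{Jd}\rceil$. Since $0<\beta\leq2d$, we have
$k^{-3}\leq\sigma\leq k$. By \eqref{eq:L1}, the event
$\{\K=k,\ \sigma\leq S\leq2\sigma\}$ has probability at least $e^{-C_\pi k}$.
We condition on $(\K,S)$ in this event.

\emph{Hidden parameters.}
Say that a unit hits $\Bcal$ if $c_\pi\leq|U|\leq1$ and $W\in\Bcal$. Let
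$p(\Bcal)$ be the probability of this event under $\mu_k$, and let $\nu_\Bcal$
be the corresponding conditional law of $W$. Apply Lemma~\ref{lem:family} with
these measures. It gives at most $k$ balls, of which $k_{\ell,r}$ have the
label $(\ell,r)$.

Reserve $k_{\ell,r}$ unit indices for each label. Let $E$ be the event that the
units reserved for each label hit its balls, one unit per ball in any order,
and that all remaining units hit $\Wcal$. Summing \eqref{eq:L3} over order $k$
disjoint balls of radius $k^{-1/d}$ shows that $p(\Wcal)\geq c$. Balls with
the same label are disjoint, so different orders give disjoint events. Hence
\[
\PP(E\mid\K,S)\geq c^k\prod_{\ell,r}k_{\ell,r}!\,\prod_ip(\Bcal_i).
\]
Using $m!\geq(m/e)^m$, we obtain
\[
-\log\PP(E\mid\K,S)\leq Ck+\sum_{\ell,r}k_{\ell,r}\log\frac{ek}{k_{\ell,r}}
+\sum_i\log\frac1{kp(\Bcal_i)} .
\]
The inequality $\log z\leq z-1$ gives $x\log(ek/x)\leq bx+ke^{-b}$ for all
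$x>0$ and all $b$. With $b=\ell+r$, Lemma~\ref{lem:family}(ii) shows that the
first sum is $O(k)$. By \eqref{eq:L3} and $k\geq2^{Jd}$, each term of the
second sum is at most $C+\kappa d\log_+(2^{-J}/\delta_i)$, so that sum is also
$O(k)$.

Given $E$ and the order, the reserved $W_m$ are independent with laws
$\nu_{\Bcal_i}$. With conditional probability at least $1/2$ there are
therefore coefficients $c_m$, equal to zero for the remaining units, such that
\[
\Bigl\lVert f_0-\sum_{m=1}^kc_m\phi_{W_m}\Bigr\rVert_P\leq C_*2^{-J\beta},\qquad
\sum_{m=1}^k\log(1+|c_m|/\sigma)\leq k .
\]

\emph{Output coefficients.}
Condition on such hidden parameters. By \eqref{eq:L2}, the normalized
coefficients are independent with densities at least
$c\sigma^{-1}(1+|z|/\sigma)^{-\kappa}$. We have
\[
1+|c_m+\zeta_m|/\sigma\leq(1+|c_m|/\sigma)e^{|\zeta_m|/\sigma}.
\]
Their joint density at $(c_m+\zeta_m)_m$ is thus at least $\sigma^{-k}e^{-Ck}$
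for every $\zeta$ in the set of Lemma~\ref{lem:volume}. The translated set has
probability at least $e^{-Ck}$. Since $\sigma^2k^{1-3/d}\asymp2^{-2J\beta}$,
each of its points gives $\norm{F-f_0}_P\lesssim2^{-J\beta}$.

Multiplying the probabilities yields
$\Pi\{\norm{f-f_0}_P\leq C2^{-J\beta}\}\geq\exp(-C2^{Jd})$. It remains to take
the least $J\geq1$ with $C2^{-J\beta}\leq\varepsilon$.
\end{proof}

\section{Covering and anti-concentration}\label{app:complexity}

In this appendix the prior is of continuous or discrete type, and $t\geq2$.
Constants do not depend on $t$. A unit is \emph{active} if its hyperplane
$U^\top x+B=0$ meets $\Xcal$. Active units have $W\in\Wcal$, and the other
units are affine on $\Xcal$. Let $\K_*$ be the number of active units.

For the continuous type, define
\begin{gather*}
L=S\sqrt n\,t^{-3/(2d)},\qquad\bar L=(L\vee1)\wedge n,\qquad
\Lambda=t+\K_*\log\bar L,\\
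\Scal_t=\Bigl\{\K\leq t,\ \sum_{m\leq\K}\log(1+|Z_m||U_m|)\leq C_1t\Bigr\}.
\end{gather*}
For the discrete type, put $\Lambda=t$, and in $\Scal_t$ replace
$\log(1+|Z_m||U_m|)$ by the level of unit $m$. In both cases the summands are
independent given $\K$, with a fixed law that has a finite exponential moment.
By \eqref{eq:U} and Markov's inequality, we can fix $C_1$, depending only on
the prior, so that
\begin{equation}\label{eq:sieve}
\Pi(\Scal_t^c)\leq Ce^{-ct}.
\end{equation}

\begin{lemma}[Covering by linear spaces]\label{lem:cover}
For any covariates and any $\lambda\geq t$, there are at most $e^{C\lambda}$
linear spaces, each of dimension at most $C\lambda$, such that every network
with parameters in $\Scal_t\cap\{\Lambda\leq\lambda\}$ is within
$\norm\cdot_n$-distance $C\sqrt{t/n}$ of one of them.
\end{lemma}

\begin{proof}
We begin with a count. Suppose that $|\Ncal_s|\lesssim t2^{sd}$ for $s\geq0$,
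and give each point of $\Ncal_s$ the weight $1+s$. The number of subsets of
$\bigsqcup_s\Ncal_s$ with total weight at most $x$ is at most
\begin{equation}\label{eq:count}
e^{dx}\prod_{s\geq0}\bigl(1+e^{-d(1+s)}\bigr)^{|\Ncal_s|}\leq e^{dx+Ct}.
\end{equation}
For the discrete type, apply this with $\Ncal_s=\mathcal G_{k,s}$ for each
$k\leq t$, and take the spans of the corresponding units.

For the continuous type, let $\Ncal_s$ be the net of Lemma~\ref{lem:net} for
the empirical law and $\delta=2^{-s}t^{-1/d}$. Fix a network in the stated set.
For each active unit put
\[
z_m=|Z_m||U_m|,\qquad s_m=\lceil\log_2\{\bar L(1+z_m)\}\rceil,\qquad
v_m=SZ_m|U_m|\phi_{W_m}.
\]
Let $v_{m,r}$ be a best empirical approximation of $v_m$ from the spaces
$E_{w'}$ with $w'\in\Ncal_{s_m+r}$. If $L\leq n$, then
\[
\sqrt n\,\norm{v_m-v_{m,r}}_n\lesssim Lz_m2^{-3(s_m+r)/2}\leq2^{-r}.
\]
If $L>n$, then $2^{-s_m}t^{-1/d}<1/n$ and the error is zero.

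Lemma~\ref{lem:truncation} now gives
$n\,\E\norm{\sum_m(\widehat v_m-v_m)}_n^2\lesssim t$. The net points used by the
$\widehat v_m$ have expected total weight at most
\[
\sum_m\sum_{r\geq0}2^{-r}(1+s_m+r)\lesssim\sum_m(1+s_m)\lesssim\Lambda\leq\lambda .
\]
By Markov's inequality, some choice of depths satisfies both bounds up to a
factor of three. For each subset of $\bigsqcup_s\Ncal_s$ with weight at most
$C\lambda$, take the sum of its spaces $E_{w'}$ and the affine functions. By
\eqref{eq:count}, this family has the required properties.
\end{proof}

We next show that few active units lie close to any given linear space. Let
$\Wcal_0$ be the set of $w\in\Wcal$ whose hyperplane meets $\Xcal$, with the
measure $\mathrm dw=\mathrm d\vartheta\,\mathrm db$. Its total measure is at
most $\sqrt d$.

\begin{lemma}[Distance from a linear space]\label{lem:distance}
If $V\subset\Lcal^2(\Xcal)$ has dimension at most $t$ and $y>0$, then the set
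\[
E=\{w\in\Wcal_0:\dist_2(\phi_w,V)\leq yt^{-3/(2d)}\}
\]
has measure at most $Cy^{2/(d+2)}$.
\end{lemma}

\begin{proof}
Suppose that $E$ has measure $p>0$, and put $\varrho=p/(8\sqrt d)\leq1/8$. The
$w\in\Wcal_0$ whose hyperplane misses $[2\varrho,1-2\varrho]^d$ have measure at
most $4\varrho\sqrt d=p/2$. Removing them leaves a set $E'\subset E$ of measure
at least $p/2$.

Fix a smooth radial probability density $\psi_0$ supported in the unit ball,
with one-dimensional marginal $\varphi$. Let $\psi=\Delta^{d+1}\psi_0$, where
$\Delta$ is the Laplacian. For $0<\epsilon\leq\varrho/2$, define
\[
Ag=\{g*\epsilon^{-d}\psi(\cdot/\epsilon)\}\,\mathbf1_{[\varrho,1-\varrho]^d}.
\]
This operator has norm $O(1)$ on $\Lcal^2(\Xcal)$. The marginal of $\psi$ is
$\varphi^{(2d+2)}$, and $\rho''$ is the Dirac mass. Hence, on
$[\varrho,1-\varrho]^d$,
\[
A\phi_w(x)=\epsilon\,\Psi(w^\top\tilde x/\epsilon),\qquad\Psi=\varphi^{(2d)}.
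\]
The function $\Psi$ is nonzero, is supported in $[-1,1]$, and satisfies
$|\widehat\Psi(s)|^2\lesssim|s|^{d-1}$. If $w\in E'$, the cube
$[\varrho,1-\varrho]^d$ contains a ball of radius $\varrho$ centred on the
hyperplane of $w$. Therefore
\begin{equation}\label{eq:energy}
\norm{A\phi_w}_2^2\gtrsim\varrho^{d-1}\epsilon^3,\qquad w\in E'.
\end{equation}
For $g$ supported in $[\varrho,1-\varrho]^d$, Plancherel's identity in $b$ and
the Fourier slice theorem give
\begin{equation}\label{eq:bessel}
\int_{\mathbb S^{d-1}}\int_\R\langle g,A\phi_{(\vartheta,b)}\rangle^2\dd b\dd\vartheta
\asymp\epsilon^4\int_{\mathbb S^{d-1}}\int_\R
|\widehat g(s\vartheta)|^2|\widehat\Psi(\epsilon s)|^2\dd s\dd\vartheta
\lesssim\epsilon^{d+3}\norm g_2^2 .
\end{equation}
Apply \eqref{eq:bessel} to an orthonormal basis of $AV$. Together with
\eqref{eq:energy}, this yields
\[
py^2t^{-3/d}\gtrsim\int_{E'}\dist_2(A\phi_w,AV)^2\dd w
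\geq cp^d\epsilon^3-Ct\epsilon^{d+3}.
\]
Taking $\epsilon=c'pt^{-1/d}$ with $c'$ small gives $y^2\gtrsim p^{d+2}$.
\end{proof}

\begin{lemma}[Large scales spread the prior]\label{lem:thin}
Let the prior be of continuous type, let $p_X\geq c_X>0$, and let
$2\leq t\leq n^{1-a}$ for a fixed $a>0$. There is an event determined by
$\mathbf X$, of probability at least $1-Ce^{-n^c}$, on which
\[
\Pi\bigl(\K\leq t,\ \Lambda>\lambda,\ n\norm{F-g}_n^2\leq t\bar L\bigr)
\leq e^{Ct-c\lambda}
\]
for every function $g$ and every $\lambda\geq t$. The constants depend only on
$d$, $a$, $c_X$ and the prior.
\end{lemma}

\begin{proof}
\emph{Step 1: passing to the empirical norm.}
Divide $\Xcal$ into cubes of side $h=1/\lceil(nt)^{1/(2d)}\rceil$, so that
$nh^d\gtrsim n^{a/2}$. In each cube $Q$ fix $d+1$ disjoint subcubes of side
$ch$, placed at affinely independent vertices of $Q$. For small $c$, every
affine $u$ satisfies $\sup_Q|u|\lesssim\max_i|u(x_i)|$ whenever one point $x_i$
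is chosen from each subcube. By the Chernoff bound, with probability at least
$1-Ce^{-n^c}$ every subcube contains at least $N=\lceil c'nh^d\rceil$
covariates. This is the event in the lemma.

Keep exactly $N$ covariates from each subcube. Let $\norm u_*^2$ be $n^{-1}$
times the sum of $u^2$ over the retained points, so that
$\norm u_*\leq\norm u_n$. Let $\mathcal P$ be the space of functions that are
affine on each cube. Grouping the retained points of a cube into $N$
simplices shows that $\norm u_2\lesssim\norm u_*$ for $u\in\mathcal P$.

The hyperplane of $w\in\Wcal_0$ meets $O(h^{1-d})$ cubes, and on these cubes
$|\phi_w|\leq\sqrt d\,h$. Setting $\phi_w$ to zero there gives
$\bar\phi_w\in\mathcal P$ with
$\norm{\phi_w-\bar\phi_w}_2+\norm{\phi_w-\bar\phi_w}_*\lesssim h^{3/2}$. Given a
linear space $V$ of functions, let $V'$ be its image under the
$\norm\cdot_*$-orthogonal projection onto $\mathcal P$. Then
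$\dist_*(\bar\phi_w,V')\leq\dist_*(\bar\phi_w,V)$, and hence
\begin{equation}\label{eq:transfer}
\dist_2(\phi_w,V')\lesssim\dist_n(\phi_w,V)+h^{3/2},\qquad
h^{3/2}\leq n^{-3a/(4d)}t^{-3/(2d)}.
\end{equation}

\emph{Step 2: one unit.}
Let $\dim V\leq t$ and $n^{-3a/(4d)}\leq y\leq1$. We claim that
\begin{equation}\label{eq:oneunit}
\mu\bigl\{\dist_n(\rho(U^\top\cdot+B),V)\leq yt^{-3/(2d)}
\bigm|\text{active}\bigr\}\leq Cy^c .
\end{equation}
Being active has a fixed positive probability, and it implies
$|B|\leq\sqrt d\,|U|$. Since $\mu$ has a bounded density, active units with
$|U|\leq\sqrt y$ have probability $O(y^{(d+1)/2})$. For $v\geq1$, units with
$|U|>v$ have probability $O(v^{-p})$, where $p$ is the order of the finite
moment. If $\sqrt y<|U|\leq v$ and the event in \eqref{eq:oneunit} occurs, then
\eqref{eq:transfer} gives $\dist_2(\phi_W,V')\lesssim\sqrt y\,t^{-3/(2d)}$. By
Lemma~\ref{lem:distance}, $W$ lies in a set of measure $O(y^{1/(d+2)})$, so
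$(U,B)$ lies in a set of volume $O(v^{d+1}y^{1/(d+2)})$. Taking $v$ to be a
small negative power of $y$ proves \eqref{eq:oneunit}.

\emph{Step 3: all units.}
Condition on $\K\leq t$, on $S$ and on the set of active indices. These
determine $\Lambda$, and we may assume that $\Lambda>\lambda$. Then
$\K_*\geq1$ and $L\geq\bar L>1$. Put $y=\bar L^{-c_1}$ with
$c_1=\min\{1/4,3a/(4d)\}$, so that \eqref{eq:oneunit} applies.

Reveal the hidden parameters of the active units in order. Call a unit
\emph{new} if $\rho(U_m^\top\cdot+B_m)$ has empirical distance more than
$yt^{-3/(2d)}$ from the span of the preceding active units. By
\eqref{eq:oneunit} and a union bound over subsets, the probability that fewer
than $\K_*/2$ units are new is at most
\[
2^{\K_*}(Cy^c)^{\K_*/2}\leq e^{Ct}\bar L^{-c'\K_*}.
\]

Suppose instead that $k\geq\K_*/2$ units are new, and condition on everything
except their $k$ variables $Z_m$. The affine map from these variables to
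$\sqrt n\,F$, with the norm $\norm\cdot_n$, multiplies $k$-dimensional volume
by at least $(Ly)^k$, by Gram--Schmidt orthogonalization. A $k$-dimensional
ball of radius $(t\bar L)^{1/2}$ has volume at most $(2\pi et\bar L/k)^{k/2}$.
Since $q$ is bounded and $Ly\geq\bar L^{3/4}$, the conditional probability that
$n\norm{F-g}_n^2\leq t\bar L$ is at most
\[
(Ct/k)^{k/2}\bar L^{-k/4}\leq e^{Ct}\bar L^{-\K_*/8}.
\]
The lemma follows because $\K_*\log\bar L>\lambda-t$.
\end{proof}

\section{Posterior contraction and clipped loss}\label{app:posterior}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Condition on $\mathbf X$, and let $\mathcal A_0=\{n\norm{f-f_0}_n^2\leq\tau\}$.
The average of $\log\Rcal_n(f)$ under $\Pi(\cdot\mid\mathcal A_0)$ is Gaussian,
with mean at least $-\tau/2$ and variance at most $\tau$. It is therefore at
least $-\tau$ except with probability $e^{-\tau/8}$. In that case Jensen's
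inequality gives $\int\Rcal_n^\eta\dd\Pi\geq e^{-(c_0+1)\tau}$. Part (i) now
follows from Tonelli's theorem and the identity
\[
\E_{f_0}[\Rcal_n(f)^\eta\mid\mathbf X]=\exp\{-\eta(1-\eta)n\norm{f-f_0}_n^2/2\}.
\]
The same identity and (i) give (ii).

For fixed $f$, Markov's inequality applied to
$\exp\{-\alpha(1-\alpha)n\norm{f-f_0}_n^2/2\}$ gives
\[
\PP(n\norm{f-f_0}_n^2\leq C\tau)\leq\exp\{C\tau-(1-\alpha)nD_\alpha(f,f_0)\}.
\]
The set in (iii) thus has expected prior mass at most
$e^{C\tau-(1-\alpha)C'\tau}$. Apply (i) and take $C'$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Put $\tau=n\varepsilon_n^2=n^{d/(2\beta+d)}$. By
Proposition~\ref{prop:smallball}, Lemma~\ref{lem:basic} applies with a constant
$c_0$ that is uniform over the H\"older ball. By its part (iii), it suffices to
treat the empirical norm. Case (a) is then its part (ii).

Let $\eta=1$ and $t=A\tau$, where $A\geq c_0+2$ is a constant. By
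\eqref{eq:sieve} and Lemma~\ref{lem:basic}(i), we can choose $A$ so that
$\E_{f_0}\Pi_n^1(\Scal_t^c)\lesssim e^{-\tau/8}$.

Condition on $\mathbf X$, and identify functions with their vectors of values
in $\R^n$. For $\lambda=t,2t,4t,\dots$, take the spaces of
Lemma~\ref{lem:cover} and enlarge each to contain $f_0$. For a constant
$C_2\geq1$ and $u=C_2\lambda$, there are at most $e^u$ such spaces, each of
dimension at most $u$. Every network in $\Scal_t\cap\{\Lambda\leq\lambda\}$ is
within Euclidean distance $\sqrt u$ of one of them. Let $P_V$ denote orthogonal
projection, and let $E_\lambda$ be the event that $|P_V(Y-f_0)|\leq3\sqrt u$ for
all these spaces $V$. Gaussian concentration gives
$\PP(|P_V\xi|\geq3\sqrt u)\leq e^{-2u}$ for $\xi=(\xi_i)_{i\leq n}$. Hence
$E=\bigcap_\lambda E_\lambda$ has probability at least $1-Ce^{-t}$.

Suppose that $f$ has parameters in $\Scal_t$ and $|f-f_0|^2>98C_2\Lambda$.
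Choose the dyadic $\lambda$ with $\Lambda\leq\lambda<2\Lambda$, and a space $V$
with $\dist(f,V)\leq\sqrt u$. Then $|f-f_0|>7\sqrt u$, so
$|P_V(f-f_0)|>6\sqrt u$. On $E$ this forces $|P_V(Y-f)|>3\sqrt u$. Consequently
\[
\E_{f_0}[\mathbf1_E\Rcal_n(f)\mid\mathbf X]=\PP_f(E\mid\mathbf X)\leq e^{-2t},
\]
and Lemma~\ref{lem:basic}(i) gives
\begin{equation}\label{eq:tested}
\E_{f_0}\Pi_n^1\bigl(\Scal_t\cap\{n\norm{f-f_0}_n^2>98C_2\Lambda\}\bigr)
\lesssim e^{-\tau/8}.
\end{equation}
In case (c) we have $\Lambda=t$, and the proof is complete.

In case (b), let $C_3$ be a large constant. If $\K\leq t$ and $\Lambda>C_3t$,
then $\log\bar L>C_3-1$, and therefore
\[
98C_2\Lambda\leq98C_2t(1+\log\bar L)\leq t\bar L .
\]
Apply Lemma~\ref{lem:thin} with $a=\beta/(2\beta+d)$, which is possible for
large $n$. On its event, the set
\[
\{\K\leq t,\ \Lambda>C_3t,\ n\norm{f-f_0}_n^2\leq98C_2\Lambda\}
\]
has prior mass at most $e^{Ct-cC_3t}\leq e^{-t}$. By Lemma~\ref{lem:basic}(i),
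its expected posterior mass is at most $2e^{-\tau/8}+Ce^{-n^c}$. Every
parameter in $\Scal_t$ that lies outside this set and the set in
\eqref{eq:tested} satisfies $n\norm{f-f_0}_n^2\leq98C_2C_3A\tau$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}\textup{(ii)} and~\ref{thm:risk}]
Let $\mathcal E_n$ be the event that every cube with $P_X(Q)\geq2n^{-5/6}$ is
eligible, and that the mean of the $\xi_i$ in every eligible cube lies in
$[-1,1]$. Binomial and Gaussian tail bounds give
\[
\PP(\mathcal E_n^c)\leq3\lceil\log n\rceil^d\exp(-n^{1/6}/4).
\]
For large $n$, the target varies by at most one on each cube. On
$\mathcal E_n$ we then have $\widetilde B_n\leq M+4$, and
$|f_0|\leq\widetilde B_n$ on every eligible cube. Since
$\varepsilon_n^2\geq n^{-4/5}$,
\[
\norm{\clip_nf_0-f_0}_{P_X}^2\leq2M^2\lceil\log n\rceil^dn^{-5/6}
\lesssim\varepsilon_n^2 .
\]
Also $|\clip_nf-\clip_nf_0|\leq|f-f_0|\wedge2\widetilde B_n$. By
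\eqref{eq:truncated}, on $\mathcal E_n$ every $f$ satisfies
\[
\norm{\clip_nf-f_0}_{P_X}^2\lesssim\{D_\alpha(f,f_0)\wedge1\}+\varepsilon_n^2 .
\]
Together with Theorem~\ref{thm:main}(i), this proves
Theorem~\ref{thm:main}(ii). With Jensen's inequality it also shows that
$\mathcal E_n$ contributes $O(\varepsilon_n^2)$ to the risk of
$\widetilde f_n$. Off $\mathcal E_n$, the loss is at most
$(2M+3+\max_i|\xi_i|)^2$. By Cauchy--Schwarz this contributes
$O(\PP(\mathcal E_n^c)^{1/2}\log n)=o(\varepsilon_n^2)$.
\end{proof}

\section{Lower bounds}\label{app:lower}

Throughout this appendix the target is $f_*(x)=a_0x_1^2$, the design satisfies
$p_X\geq c_X$, and $\tau_*=n^{1/5}(\log n)^{4/5}$. Constants may depend on $a_0$.

\paragraph{Prior mass at the quadratic.}
Linear interpolation on $k\geq2$ equal intervals approximates $f_*$ uniformly
within $O(k^{-2})$, using $k$ normalized units with bounded coefficients.
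Moving every $w$ and every normalized coefficient by at most $k^{-3}$ preserves
this order. By \eqref{eq:L1} with $s=1$, \eqref{eq:L2} and \eqref{eq:L3}, these
networks have prior probability at least $e^{-Ck\log k}$. Taking
$k\asymp(n/\log n)^{1/5}$ shows that Lemma~\ref{lem:basic} applies with
$\tau=\tau_*$ and some constant $c_0$. In particular, a set of prior mass at
most $e^{-(c_0+2)\tau_*}$ has expected posterior mass tending to zero. We call
such a set \emph{negligible}.

\paragraph{Second differences.}
Let $m\geq1$ and $h=1/(3m)$, and let $e_1$ be the first coordinate vector. For
$x\in\Xcal_h=[0,h]\times[0,1]^{d-1}$ and $0\leq l<m$, put
\[
\Delta_{l,x}f=f(x+3lhe_1)-2f(x+(3l+1)he_1)+f(x+(3l+2)he_1).
\]
Then $\Delta_{l,x}f_*=2a_0h^2$. For fixed $x$, a unit $c\phi_w$ contributes to
at most one of these differences. It contributes only if it is active, and by
at most $|c|h$ in absolute value.

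\begin{lemma}\label{lem:differences}
There is $c_2>0$ such that, if $D_\wedge(f,f_*)\leq c_2m^{-4}$, then for at
least half of the $x\in\Xcal_h$, in measure, we have
$\Delta_{l,x}f\geq a_0h^2$ for at least $3m/4$ indices $l$. In particular, a
network $f$ satisfying this bound has at least $3m/4$ units.
\end{lemma}

\begin{proof}
For small $c_2$, Markov's inequality shows that $\{|f-f_*|>a_0h^2/4\}$ has
volume at most $1/24$. The $3m$ translates of $\Xcal_h$ tile $\Xcal$, so on
average over $x$ this set contains at most $m/8$ of the $3m$ evaluation
points. For at least half of the $x$ it contains at most $m/4$. Every
difference that avoids these points is at least $a_0h^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) We claim that $\Pi\{D_\wedge(f,f_*)\leq c_2m^{-4}\}\leq Ce^{-cm}$. Under
\eqref{eq:U} this is immediate from Lemma~\ref{lem:differences}. If $q$ is
symmetric, fix $x$ and condition on everything except the signs of the output
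coefficients. The $\Delta_{l,x}F$ involve disjoint sets of units, so they are
independent and symmetric. By Hoeffding's inequality, the probability that at
least $3m/4$ of them are positive is at most $e^{-m/8}$. Averaging over $x$ and
using Lemma~\ref{lem:differences} gives the bound $2e^{-m/8}$. This proves the
claim. The set is negligible when $m$ is a large multiple of $\tau_*$, which
proves (i).

(ii) By \eqref{eq:sieve}, we can fix $A_0\geq1$ so that $\Scal_t^c$ is
negligible for $t=A_0\tau_*$. By Theorem~\ref{thm:main}(i), with $\beta$ close
to $2d$, the posterior concentrates on $n\norm{f-f_*}_n^2\leq n^{1/4}$. Let
$m=\lceil A(n/\log n)^{1/5}\rceil$ for a large constant $A$, so that
$t/m\leq(A_0/A)\log n$. It suffices to exclude the parameters in $\Scal_t$ for which
\begin{equation}\label{eq:toogood}
D_\wedge(f,f_*)\leq c_2m^{-4},\qquad n\norm{f-f_*}_n^2\leq n^{1/4}.
\end{equation}

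For such parameters, Lemma~\ref{lem:differences} gives at least $3m/4$ disjoint
groups of active units. In each group the absolute normalized coefficients sum
to at least $a_0h$. Since $\K\leq t$, at most $m/4$ groups have more than
$4t/m$ members. Hence at least $m/2$ active units satisfy
$S|Z||U|\geq a_0/(12t)$. The definition of $\Scal_t$ now gives
\[
\frac m2\log\Bigl(1+\frac{a_0}{12tS}\Bigr)\leq C_1t .
\]
If $A\geq80C_1A_0$, it follows that $S\gtrsim t^{-1}n^{-1/40}$. Because
$d\geq2$, we obtain
\[
L=S\sqrt n\,t^{-3/(2d)}\gtrsim n^{1/2-1/40}t^{-7/4}=n^{1/8-o(1)}.
\]
For large $n$ we therefore have $\bar L\geq n^{1/10}$. This gives
$t\bar L\geq n^{1/4}$ and $\Lambda>(m/20)\log n\geq A\tau_*/20$. On the event of
Lemma~\ref{lem:thin}, applied with $a=1/2$, the parameters in $\Scal_t$
satisfying \eqref{eq:toogood} have prior mass at most
$\exp(CA_0\tau_*-cA\tau_*/20)$. They form a negligible set when $A$ is large.
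\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unclipped}]
The prior-mass bound at the quadratic used \eqref{eq:L1} only for $s=1$, so it
holds for both scale laws. By Lemma~\ref{lem:basic}(ii)--(iii) and
\eqref{eq:truncated}, the posterior concentrates on
$D_\wedge(f,f_*)\leq C(\log n/n)^{4/5}$. The set $\{\K>n\}$ is negligible. By
Lemma~\ref{lem:differences}, the posterior thus concentrates on
\[
N_n\leq\K\leq n,\qquad N_n\asymp(n/\log n)^{1/5}.
\]
On this set $S\geq n^{-3}$.

Put $h=n^{-1/d}/\log n$. With probability tending to one, the corner $[0,h]^d$
contains no covariate, and we assume this from now on. For a small fixed
$c>0$, call a unit a \emph{spike} if
\[
U\in[-2c,-c]^d,\qquad ch/2\leq B\leq ch,\qquad|Z|\geq n^5 .
\]
A spike vanishes on $\Xcal\setminus[0,h]^d$, so it does not affect the
likelihood. It satisfies $\norm{\rho(U^\top\cdot+B)}_{P_X}\gtrsim h^{1+d/2}$,
so this norm exceeds $1/n$ for large $n$. The prior probability that a given
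unit is a spike is $p_n\gtrsim hn^{-5\nu}$. Since $1/5-1/d-5\nu>0$, we have
$N_np_n\to\infty$.

Let $\pi(k,s)$ be the joint prior density of $(\K,S)$, with respect to counting
measure in $s$ when $S=1$. Both scale laws satisfy $\pi(k+1,s)\geq\pi(k,s)/8$.
Condition on $S$ and on the ordered list of units that are not spikes, and let
$v$ be the length of that list. The posterior probability of exactly $j$
spikes is then proportional to
\[
\pi(v+j,S)\binom{v+j}jp_n^j .
\]
Comparing $j=0$ with $j=1$ shows that the conditional probability of having no
spike is at most $8/\{(v+1)p_n\}$. Hence
\[
\Pi_n^\eta(\K\geq N_n,\text{ no spike})\leq8/(N_np_n)\to0 .
\]

Finally, suppose that $\K\leq n$ and that there is a spike. Condition on its
index, taking the first if there are several, and on all parameters except its
variable $Z$. The posterior law of $Z$ is $t_\nu$ conditioned on $|Z|\geq n^5$,
and this law has density $O(n^{-5})$. The inequality $\norm{f-f_*}_{P_X}\leq1$
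confines $Z$ to an interval of length at most $2n/S\leq2n^4$. Its conditional
probability is therefore $O(1/n)$.
\end{proof}

\end{document}
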